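\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notn*}{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bD}{{\boldsymbol D}}
\newcommand{\XD}{X_{\boldsymbol D}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Dol}{{\rm Dol}}
\newcommand{\dR}{{\rm dR}}
\newcommand{\B}{{\rm B}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
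\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}

\title[A Tannakian proof of the tame parahoric correspondence]{A Tannakian proof of the tame parahoric nonabelian Hodge correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Kydonakis, Sun and Zhao identified stable logahoric Higgs torsors, logahoric connections and filtered local systems of degree zero on a punctured curve, for any connected complex reductive group. We deduce this equivalence of categories, for all real weights and all residues, from Simpson's theorem on vector bundles by three short algebraic arguments. No analysis on principal bundles is needed. We then obtain the identification of the moduli spaces from a normal form, the maximum principle and invariance of domain.
\end{abstract}

\maketitle

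\section{Introduction}

On a compact Riemann surface, nonabelian Hodge theory matches Higgs bundles, flat connections and representations of the fundamental group. The correspondence for principal $G$-bundles follows from the one for vector bundles, because a principal bundle is a tensor functor on $\Rep(G)$ and the correspondence respects tensor products \cite[\S 6]{S92}.

Now remove a finite set $\bD$ from a smooth connected projective curve $X$, and write $\XD=X\setminus\bD$. For vector bundles on $\XD$, the correspondence is due to Simpson \cite{S90}. For a connected complex reductive group $G$, Boalch \cite{Bo} predicted a correspondence for parahoric torsors, and Huang--Kydonakis--Sun--Zhao \cite{HKSZ} established it, building on Biquard--Garc\'ia-Prada--Mundet i Riera \cite{BGM}. Their proof goes through the analysis again for the group $G$. It introduces adapted metrics and an analytic degree, computes with model metrics at the punctures, minimizes a Donaldson functional on weighted Sobolev spaces, and ends with Boalch's Riemann--Hilbert theorem.

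We show here that the equivalence of categories needs none of these steps. As in the compact case, it follows algebraically from the theorem for vector bundles.

\subsection{An Example}\label{subsect example}
Let $G={\rm PGL}_2(\C)$, let $\XD$ be $\mathbb P^1$ minus three points, and ask that each local monodromy be an involution. Three involutions with product $1$ form a Klein four-group. So there is one such local system up to isomorphism. It is stable and has four automorphisms. Its adjoint local system is a sum of three local systems of rank one. Thus stability is not inherited by associated bundles, and it has to be detected in another way.

The example also decides which parahoric group must be used. The matching Dolbeault weight $\alpha$ takes the value $\frac12$ on a root. The Iwahori subgroup has index two in the group of all $g(z)$ for which $z^\alpha gz^{-\alpha}$ has a limit. A torsor for the larger group therefore has eight reductions to the smaller one, and four automorphisms cannot make them all isomorphic. Hence the correspondence cannot hold for both groups. It holds for the larger one, which is the group in Boalch's theorem. See Remarks \ref{rem group} and \ref{rem degree} for our conventions.

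\subsection{Main Results}
Fix a maximal torus $T\subseteq G$. A \emph{weight} is an element of $Y(T)\otimes\R\subseteq\ft$, and a bar denotes conjugation with respect to this real form. At each puncture choose a weight $\alpha$ and an element $\varphi_\alpha\in\fg$ fixed by $e^{2\pi i\alpha}$. Write its Jordan decomposition as $s_\alpha+Y_\alpha$, where we may assume $s_\alpha\in\ft$. Complete $Y_\alpha$ to an $\mathfrak{sl}_2$-triple $(X_\alpha,H_\alpha,Y_\alpha)$ centralizing $e^{2\pi i\alpha}$ and $s_\alpha$, and put $N_\alpha=-(H_\alpha+X_\alpha-Y_\alpha)$. The table of \cite{HKSZ} reads as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
& Dolbeault & de Rham & Betti\\ \hline
weight & $\alpha$ & $\beta=\alpha-(s_\alpha+\bar s_\alpha)$ & $\gamma=-(s_\alpha+\bar s_\alpha)$\\ \hline
Levi factor & $\varphi_\alpha=s_\alpha+Y_\alpha$ & $\nabla_\beta=\alpha+s_\alpha-\bar s_\alpha+N_\alpha$ & $M_\gamma=e^{-2\pi i(\alpha+s_\alpha-\bar s_\alpha)}e^{-2\pi iN_\alpha}$\\ \hline
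\end{tabular}
\end{center}
Boldface letters denote collections indexed by $\bD$. We consider three groupoids of $R$-stable objects of degree zero:
\begin{itemize}
\item $\mathcal C_\Dol(X,\mathcal G_{\boldsymbol\alpha},\varphi_{\boldsymbol\alpha})$: logahoric $\mathcal G_{\boldsymbol\alpha}$-Higgs torsors whose residues have Levi factors $\varphi_{\boldsymbol\alpha}$;
\item $\mathcal C_\dR(X,\mathcal G_{\boldsymbol\beta},\nabla_{\boldsymbol\beta})$: logahoric $\mathcal G_{\boldsymbol\beta}$-connections whose residues have Levi factors $\nabla_{\boldsymbol\beta}$;
\item $\mathcal C_\B(\XD,G,\boldsymbol\gamma,M_{\boldsymbol\gamma})$: $\boldsymbol\gamma$-filtered $G$-local systems whose monodromies have Levi factors $M_{\boldsymbol\gamma}$.
\end{itemize}
We prove both main theorems of \cite{HKSZ}.

\begin{thm}\label{thm cat}
For arbitrary real weights, there are equivalences
\[
\mathcal C_\Dol(X,\mathcal G_{\boldsymbol\alpha},\varphi_{\boldsymbol\alpha})\cong
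\mathcal C_\dR(X,\mathcal G_{\boldsymbol\beta},\nabla_{\boldsymbol\beta})\cong
\mathcal C_\B(\XD,G,\boldsymbol\gamma,M_{\boldsymbol\gamma}).
\]
\end{thm}

\begin{thm}\label{thm mod}
For rational weights, these equivalences induce an isomorphism $\mathcal M^{\rm (an)}_\B\cong\mathcal M^{\rm (an)}_\dR$ of complex analytic moduli spaces and a homeomorphism $\mathcal M^{\rm (top)}_\Dol\cong\mathcal M^{\rm (top)}_\dR$.
\end{thm}

The one deep result that we quote is Simpson's theorem for vector bundles, stated as Theorem \ref{thm Simpson}. It leaves three questions about $G$, which we answer in the same way on all three sides.
\begin{enumerate}
\item \emph{Do the associated bundles determine the residue up to conjugacy?} They do, by character theory and Mal'cev's theorem (Lemma \ref{lem type}).
\item \emph{Does a tensor functor to filtered bundles come from a parahoric torsor?} It does, since the eigenspaces of one generic endomorphism split all the filtrations at once (Lemma \ref{lem split}).
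\item \emph{Can $R$-stability be read from the tensor functor?} In degree zero it says that all associated bundles are polystable and all infinitesimal automorphisms are central (Proposition \ref{prop stab}).
\end{enumerate}
For Theorem \ref{thm mod} we prove continuity in one direction only. A dimension count gives the other. No result of \cite{HKSZ}, \cite{BGM} or \cite{Bo} is used.

\subsection{Relation to Previous Works}
The Tannakian strategy is Simpson's \cite{S92}. It was applied to parabolic principal bundles in \cite{BBN}, to tame harmonic bundles in the appendix of \cite{Moc}, and to unitary representations and parahoric torsors with real weights in \cite{BBP}. The closest work is that of Lin--Sheng \cite{LS}, who deduce an equivalence of groupoids for principal objects from \cite{S90} when the local data are rational and the Betti weights vanish. Theorem \ref{thm cat} has neither restriction. The comparison of stability conditions, question (3) above, is singled out as an obstacle in \cite[\S 5.2]{BGM} and \cite[\S 1.3]{HKSZ}.

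Several ingredients have known antecedents. General splitting theorems for filtered and normed fiber functors are in \cite{Sa,Co,Zi}; we give a direct proof of the case we need. Proposition \ref{prop stab} is a result of Ramanan--Ramanathan type \cite{RR}, and its use of Harder--Narasimhan filtrations goes back to \cite[\S 10]{AB}. Proposition \ref{prop RH} is Boalch's normal form argument with parameters. An algebraic Betti moduli space is constructed in \cite{HS}.

For vector bundles, the dependence of harmonic metrics on parameters and the comparison of moduli spaces are treated in \cite{BB,Moc,KW,Shu}. Su \cite{Su} treats reductive groups with vanishing Betti weights, using uniform frames and compactness. Our continuity argument combines Simpson's inequalities \cite{S88} with the normalization of Uhlenbeck--Yau \cite{UY}. It needs neither gauge-theoretic compactness nor curvature estimates that are uniform in a family.

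\subsection{Organization of the Paper}
Questions (1), (2) and (3) are answered in \S\ref{sect filtered}, \S\ref{sect torsors} and \S\ref{sect stab}. Theorem \ref{thm cat} is deduced in \S\ref{sect cat}, and Theorem \ref{thm mod} is proved in \S\ref{sect mod}.

\begin{notn*}
The center of $G$ is $Z$, with Lie algebra $\fz$. The $T$-weight spaces of $V\in\Rep(G)$ are written $V^\lambda$. At each puncture we fix a coordinate $z$ and put $R=\C\{z\}$ and $K=R[z^{-1}]$. Formal series give the same lattices and the same torsors. We assume $\bD\neq\emptyset$, since a puncture with zero data can always be added.

Tensor functors are $\C$-linear and symmetric. On the semisimple category $\Rep(G)$ they are automatically exact. We use Tannakian duality \cite{DM} freely: tensor functors from $\Rep(G)$ to vector bundles are $G$-bundles, and their natural endomorphisms satisfying the Leibniz rule are the sections of the adjoint bundle. A frame of the bundle is a tensor isomorphism with the trivial functor.
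\end{notn*}

\section{Filtered Vector Bundles}\label{sect filtered}

\subsection{Basic Definitions}
A \emph{filtered $K$-space} is a finite-dimensional $K$-vector space $W$ with lattices $W_a=\bigoplus_jz^{\lceil a-a_j\rceil}Rw_j$, $a\in\R$, for some basis $w_j$ and real numbers $a_j$. Put $\gr_aW=W_a/W_{>a}$, identify $\gr_a$ with $\gr_{a+1}$ through $z$, and let $\Gr W=\bigoplus_{a\in\R/\Z}\gr_aW$. A \emph{filtered $\C$-space} has instead $W_a=\bigoplus_{a_j\ge a}\C w_j$ and $\Gr W=\bigoplus_{a\in\R}\gr_aW$. In both cases $(W\otimes W')_a=\sum_bW_b\otimes W'_{a-b}$, and $\Gr$ is a tensor functor to complex vector spaces.

Following \cite{S90}, let $\mathbf F_\Dol$ (resp.\ $\mathbf F_\dR$) be the category of algebraic vector bundles on $\XD$ with a filtration over $K$ at each puncture, and with a Higgs field $\varphi$ (resp.\ a connection $\nabla$) such that $\varphi(z\partial_z)$ (resp.\ $\nabla_{z\partial_z}$) preserves the filtration. The degree is
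\[
\deg W=\deg W_0+\sum_{x\in\bD}\ \sum_{0\le a<1}a\dim\gr_aW,
\]
where $W_0$ is the extension to $X$ given by the lattices of index zero. Let $\mathbf F_\B$ be the category of local systems on $\XD$ with, at each puncture, a monodromy-invariant filtration of the space of sections along a ray. Here $\deg W=\sum_x\sum_aa\dim\gr_aW$.

A subobject is an invariant subbundle with the induced filtrations. The usual slope formalism \cite{An} applies to all three categories. Every object has a functorial Harder--Narasimhan filtration, which we index by slopes. The semistable objects of a given slope form an abelian category, whose simple objects are the stable ones. Tensor products add slopes and preserve short exact sequences.

\subsection{Local Types}
A \emph{type} in $G$ is a commuting triple $(\tau,s,Y)$, where $\tau\in G$ is semisimple with eigenvalues of modulus one, $s\in\fg$ is semisimple and $Y\in\fg$ is nilpotent. We write $\bar s$ for the operator with the same eigenspaces as $s$ and the conjugate eigenvalues.

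For $W\in\mathbf F_\bullet$, the space $\Gr W$ at a puncture carries two commuting operators. Their action on $\gr_aW$ is shown on the left below. By Jordan and polar decomposition, there is a unique type $(\tau,s,Y)$ in ${\rm GL}(\Gr W)$ such that
\begin{equation}\label{eq type}
\begin{aligned}
\Dol:&\quad (e^{2\pi ia},\ \varphi(z\partial_z))=(\tau,\ s+Y),\\
\dR:&\quad (e^{2\pi ia},\ \nabla_{z\partial_z}-a)=(\tau e^{-2\pi i(s+\bar s)},\ 2s+Y),\\
\B:&\quad (a,\ \text{monodromy})=(-(s+\bar s),\ \tau^{-1}e^{-2\pi i(s-\bar s+Y)}).
\end{aligned}
\end{equation}
We call it the \emph{type of $W$}. By uniqueness it is natural in $W$, with $\tau$ multiplicative and $s,Y$ additive in tensor products. So a tensor functor $F:\Rep(G)\to\mathbf F_\bullet$ has at each puncture a type in ${\rm Aut}^\otimes(\Gr F)\cong G$, well defined up to conjugacy.

\begin{lem}\label{lem type}
Two types in $G$ are conjugate if their images in ${\rm GL}(V)$ are conjugate for every $V\in\Rep(G)$.
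\end{lem}

\begin{proof}
Complete $Y$ to an $\mathfrak{sl}_2$-triple in the reductive Lie algebra centralizing $\tau$ and $s$, with neutral element $H$. The group $Z_G(s,H)$ is connected and contains $\tau$, so after conjugation $(\tau,s,H)\in T\times\ft\times\ft$. Do the same for the second type $(\tau',s',Y')$.

On each joint eigenspace of $\tau$ and $s$ in $V$, the Jordan blocks of $Y$ determine the eigenvalues of $H$. Hence for each $(u,v)\in\C^2$ the elements $\tau e^{us+vH}$ and $\tau'e^{us'+vH'}$ of $T$ have the same trace in every representation, and so are conjugate under the Weyl group. Since $\C^2$ is not a finite union of proper analytic subsets, one Weyl element works for all $(u,v)$. We may therefore assume $(\tau,s,H)=(\tau',s',H')$. By Mal'cev's theorem \cite[Theorem 3.4.12]{CM}, two $\mathfrak{sl}_2$-triples with the same neutral element are conjugate. Apply this in $Z_G(\tau,s)^0$.
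\end{proof}

\subsection{Simpson's Theorem}
A Higgs bundle with a hermitian metric $h$ has operators $D''=\bar\partial+\varphi$ and $D'=\partial_h+\varphi^*$. It is \emph{harmonic} if $D=D'+D''$ is flat, and \emph{tame} if the eigenvalues of $\varphi(z\partial_z)$ are bounded at the punctures. Let $\mathbf H$ be the category of tame harmonic bundles on $\XD$, whose morphisms are the bundle maps commuting with $D'$ and $D''$. A section $v$ has \emph{order at least $a$} at a puncture if $|v|_h=O(|z|^{a-\varepsilon})$ for all $\varepsilon>0$.

\begin{thm}[{Simpson \cite[\S 3, Main Theorem, Theorem 7 and the table on p.~720]{S90}}]\label{thm Simpson}
Filtering the $\bar\partial$-holomorphic, the $D^{0,1}$-holomorphic and the flat sections by order defines functors $\mathbf H\to\mathbf F_\bullet$ for $\bullet=\Dol,\dR,\B$. They commute with tensor products and duals. They are fully faithful, and their essential images consist of the polystable objects of degree zero. The three images of a harmonic bundle have isomorphic types at each puncture.
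\end{thm}

The last sentence restates Simpson's table. A block with jump $\alpha$ and eigenvalue $b+ci$ corresponds to blocks with data $(\alpha-2b,\ \alpha+2ci)$ and $(-2b,\ e^{-2\pi i\alpha+4\pi c})$, and the nilpotent parts have the same Jordan form.

\begin{cor}\label{cor tensor}
In $\mathbf F_\bullet$, tensor products of semistable objects are semistable. The Harder--Narasimhan filtration of a tensor product is the tensor product of those of its factors.
\end{cor}

\begin{proof}
By Jordan--H\"older filtrations, it suffices to treat stable factors. Shifting the filtration at one puncture makes their degrees zero, and then their product is polystable by Theorem \ref{thm Simpson}. It follows that the product of two Harder--Narasimhan filtrations has semistable graded pieces of the right slopes.
\end{proof}

\section{Parahoric Torsors and Tensor Functors}\label{sect torsors}

\subsection{Parahoric Torsors}
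A weight $\theta$ defines \emph{standard filtrations} on $V\otimes K$ and on $V$, in which basis vectors of $V^\lambda$ have $a_j=\lambda(\theta)$. The stabilizer of all the standard filtrations on the spaces $V$ is the parabolic subgroup $P_\theta$. For the spaces $V\otimes K$ it is the parahoric group
\[
G_\theta(K)=\{g\in G(K)\mid z^\theta gz^{-\theta}\text{ has a limit as $z\to0$ along rays}\},
\]
as one sees from the matrix entries in an embedding $G\subseteq{\rm SL}(V)$. The limits form its Levi quotient $Z_G(e^{2\pi i\theta})$. The same condition on $\fg(K)$ defines $\fg_\theta(K)$.

\begin{defn}
A \emph{parahoric $\mathcal G_{\boldsymbol\theta}$-torsor} is an algebraic $G$-bundle $E$ on $\XD$ together with a $G_{\theta_x}(K)$-orbit of frames over $K$ at each $x\in\bD$. These frames are called \emph{adapted}. A Higgs field or connection on $E$ is \emph{logahoric} if in adapted frames it is $A\frac{dz}z$, resp.\ $d+A\frac{dz}z$, with $A\in\fg_{\theta_x}(K)$. The \emph{Levi factor of its residue} is $\lim_{z\to0}\Ad(z^{\theta_x})A$.

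A \emph{$\boldsymbol\gamma$-filtered $G$-local system} is a flat $G$-bundle on $\XD$ together with a monodromy-invariant $P_{\gamma_x}$-orbit of flat frames along a ray at each $x$, again called adapted. The \emph{Levi factor of its monodromy} is the image of the local monodromy in the Levi quotient $Z_G(\gamma_x)$ of $P_{\gamma_x}$.

To prescribe a Levi factor is to require that it take the given value in some adapted frame.
\end{defn}

\begin{rem}\label{rem group}
In \cite[\S 2.1]{HKSZ}, the group $G_\theta(K)$ is identified with its subgroup generated by $T(R)$ and root subgroups. The two agree when $Z_G(e^{2\pi i\theta})$ is connected, for instance when $[G,G]$ is simply connected. When they differ, \S\ref{subsect example} shows that the theorem must be read with $G_\theta(K)$.
\end{rem}

\subsection{Splitting the Filtrations}

\begin{lem}\label{lem split}
Let $F$ be a tensor functor from $\Rep(G)$ to filtered $\C$-spaces (resp.\ filtered $K$-spaces). Let $\bar e$ be a frame of $\Gr F$ in which the operator acting on $\gr_a$ by $a$ (resp.\ $e^{2\pi ia}$) is $\theta$ (resp.\ $e^{2\pi i\theta}$), for a weight $\theta$. Then $F$ has a frame inducing $\bar e$ in which all the filtrations are the standard ones for $\theta$.
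\end{lem}

\begin{proof}
Identify $\Gr F(V)$ with $V$ by $\bar e$. Then $\ft\subseteq\gr_0F(\fg)$, so any $\bar u\in\ft$ lifts to some $u\in F(\fg)_0$. Through the maps $\fg\otimes V\to V$, the element $u$ acts on every $F(V)$. The action is natural in $V$, satisfies the Leibniz rule, preserves the filtration and induces $\bar u$ on $V$.

Over $\C$, take $\bar u=\theta$. Then $u$ acts on $\gr_aF(V)$ by the scalar $a$. So it is diagonalizable, and its eigenspaces split the filtration. This gives a tensor isomorphism $\Gr F\cong F$, which is the required frame.

Over $K$, choose $\bar u$ so that $\lambda\mapsto\lambda(\bar u)$ is injective on the characters of $T$. The characteristic polynomial of $u$ on $F(V)$ has coefficients in $R$ and reduces to that of $\bar u$ on $V$. Hensel's lemma gives a decomposition $F(V)=\bigoplus_\lambda F(V)^\lambda$, where $F(V)^\lambda$ collects the eigenvalues that reduce to $\lambda(\bar u)$. It is natural in $V$, and it is compatible with tensor products because eigenvalues add. Its projectors lie in $R[u]$, so it is a decomposition of filtered spaces, and $\Gr F(V)^\lambda=V^\lambda$. In particular, the filtration of $F(V)^\lambda$ jumps only at $\lambda(\theta)+\Z$. Therefore
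\[
\Lambda(V)=\bigoplus_\lambda\bigl(F(V)^\lambda\bigr)_{\lambda(\theta)}
\]
is a tensor functor to free $R$-modules, with $\Lambda/z\Lambda=\Gr F$.

Thus $\Lambda$ is a $G$-bundle over the henselian ring $R$, and $\bar e$ lifts to a frame of it. In this frame $u\in\fg(R)$, and $u(0)=\bar u$ is regular. The adjoint map $G\times\ft\to\fg$ is a submersion at $(1,\bar u)$. Hence, after changing the frame by an element of $G(R)$ congruent to $1$, we have $u\in\ft(R)$. Now $F(V)^\lambda=V^\lambda\otimes K$, and its lattice of index $\lambda(\theta)$ is $V^\lambda\otimes R$.
\end{proof}

\subsection{The Correspondence}
By forming associated bundles, each of our principal objects defines a tensor functor $F:\Rep(G)\to\mathbf F_\bullet$. Let $\mathsf t_x$ be the type $(e^{2\pi i\alpha},s_\alpha,Y_\alpha)$ formed from the data at $x$.

\begin{prop}\label{prop dict}
For $\bullet=\Dol,\dR,\B$, the groupoid of principal objects with the weights and Levi factors of the table is equivalent to the groupoid of tensor functors $\Rep(G)\to\mathbf F_\bullet$ whose type at each $x$ is conjugate to $\mathsf t_x$.
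\end{prop}

\begin{proof}
For the three columns of the table, the pairs on the left of \eqref{eq type} are
\[
(e^{2\pi i\alpha},\varphi_\alpha),\qquad(e^{2\pi i\beta},\nabla_\beta-\beta)=(e^{2\pi i\beta},2s_\alpha+N_\alpha),\qquad(\gamma,M_\gamma).
\]
The first has type $\mathsf t_x$ and the other two have type $(e^{2\pi i\alpha},s_\alpha,N_\alpha)$. These types are conjugate because $N_\alpha=\Ad(e^{-X_\alpha})Y_\alpha$.

Conversely, a tensor functor $F$ gives a $G$-bundle on $\XD$ with a Higgs field, connection or flat structure. If its type at $x$ is conjugate to $\mathsf t_x$, choose a frame $\bar e$ of $\Gr F$ in which the pair is the one displayed. Lemma \ref{lem split} lifts it to a frame in which the filtrations are standard, and we declare this frame adapted. The Higgs field, connection or monodromy preserves the filtrations, so $A\in\fg_\theta(K)$ or the monodromy lies in $P_\gamma$. The Levi factor is the prescribed one by the choice of $\bar e$.

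Finally, $G_\theta(K)$ and $P_\gamma$ are the stabilizers of the standard filtrations. So an isomorphism of $G$-bundles preserves the adapted frames exactly when it preserves all the filtrations.
\end{proof}

From now on we identify a principal object with its functor $F$.

\section{Stability Conditions}\label{sect stab}

Let $\varsigma$ be a reduction over $\XD$ to a parabolic subgroup $P$, compatible with the Higgs field, connection or flat structure. A dominant character $\chi$ of $P$ is the character of a $P$-stable line in an irreducible representation $V(\chi)$. This line defines a subobject $L(\varsigma,\chi)\subseteq F(V(\chi))$ of rank one. Its degree in $\mathbf F_\bullet$ is the \emph{parahoric degree} of $(\varsigma,\chi)$. It is additive in $\chi$, and so extends to all characters of $P$.

\begin{defn}
The object $F$ is \emph{$R$-stable} if the parahoric degree is positive for every proper $P$, every compatible $\varsigma$ and every nontrivial anti-dominant character of $P$ that is trivial on $Z$. It has \emph{degree zero} if $\deg F(\chi)=0$ for every character $\chi$ of $G$.
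\end{defn}

\begin{rem}\label{rem degree}
Suppose $T\subseteq P$. By the Iwasawa decomposition (Bruhat, on the Betti side), at each $x$ there are an adapted frame $e$ and an element $w_x\in N_G(T)$ such that $ew_x$ lies in $\varsigma$. These frames extend $L(\varsigma,\chi)$ to a line bundle $L$ on $X$, and the parahoric degree is $\deg L+\sum_x\langle w_x^{-1}\theta_x,\chi\rangle$. On the Betti side the first term is absent. This is the formula of \cite{HKSZ}, where the relative positions $w_x$ are not displayed. They must be included for $R$-stability to agree with Simpson's stability when $G={\rm GL}_n(\C)$, as is intended there.
\end{rem}

Let $V$ be a nontrivial irreducible representation of $G/Z$. Call a rank one subobject of $F(V)$ a \emph{highest line} if each of its fibers is stabilized by a Borel subgroup. The lines in $V$ with this property form a single orbit $G/P$, so a highest line is the same as a compatible reduction to $P$. Hence \emph{$F$ is $R$-stable if and only if every highest line has negative degree}. For a parabolic $P$ we write $\chi_P=\det\mathfrak p$. The $P$-stable line in $V(\chi_P)$ has stabilizer exactly $P$.

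By Corollary \ref{cor tensor}, the semistable objects of degree zero in $\mathbf F_\bullet$ form a Tannakian category, with a fiber functor at each $y\in\XD$. Suppose that $F$ takes values in it. The Tannaka group of the subcategory generated by the $F(V)$ is then a closed subgroup $\Gamma\subseteq{\rm Aut}(E_y)\cong G$. The subobjects of degree zero of $F(V)$ correspond to the $\Gamma$-invariant subspaces of $V$.

\begin{prop}\label{prop stab}
The following are equivalent:
\begin{enumerate}
\item $F$ is $R$-stable of degree zero;
\item every $F(V)$ is semistable of degree zero, and $\Gamma$ lies in no proper parabolic subgroup;
\item every $F(V)$ is polystable of degree zero, and $\dim\Hom(\mathbf 1,F(\fg))=\dim\fz$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (1). By Corollary \ref{cor tensor}, the Harder--Narasimhan filtrations make $V\mapsto F(V)_y$ a tensor functor to filtered $\C$-spaces. Its grading operator is semisimple with real eigenvalues, so it is conjugate to a weight $\mu$. By Lemma \ref{lem split}, the filtrations are standard for $\mu$ in some frame at $y$. The eigenvalues of $\mu$ on $V$ are the slopes of $F(V)$, so by Lemma \ref{lem type} the same $\mu$ serves for every $y$.

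Suppose that $\mu$ is not central, and put $P=P_\mu$. The top eigenspace of $\mu$ in $V(\chi_P)$ is the $P$-stable line, and its eigenvalue is $\chi_P(\mu)>0$. The first Harder--Narasimhan step of $F(V(\chi_P))$ is then a highest line of positive degree, contrary to (1). So $\mu$ is central. Since $\chi(\mu)=\deg F(\chi)=0$ for all characters of $G$, we get $\mu=0$. Thus every $F(V)$ is semistable of degree zero.

We may now assume this last property, which is common to all three conditions. Highest lines then have degree at most zero, and one of degree zero gives a proper parabolic containing $\Gamma$. Conversely, let $\Gamma\subseteq P\ne G$. The $P$-stable line in $V(\chi_P)$ is the fiber at $y$ of a subobject $L$ of degree zero. For any other point $y'$, the fiber functors at $y$ and $y'$ on $\Rep(\Gamma)$ are isomorphic. This gives an isomorphism $E_y\to E_{y'}$ carrying $L_y$ to $L_{y'}$, so $L$ is a highest line. Hence (1) and (2) are equivalent.

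Condition (3) says that $\Gamma$ is reductive and $\fg^\Gamma=\fz$. The normalizer of a nontrivial unipotent subgroup lies in a proper parabolic \cite{BT}, and so does the centralizer of a noncentral semisimple element of $\fg$. Applying these facts to the unipotent radical of $\Gamma$ and to the Jordan components of elements of $\fg^\Gamma$ shows that (2) implies (3). Conversely, a reductive subgroup of a proper parabolic lies in a Levi subgroup \cite{Mos}, and so fixes a noncentral element of $\fg$.
\end{proof}

\section{The Correspondence: Categories}\label{sect cat}

\begin{proof}[Proof of Theorem \ref{thm cat}]
By Propositions \ref{prop dict} and \ref{prop stab} and Lemma \ref{lem type}, the groupoid $\mathcal C_\bullet$ is equivalent to that of tensor functors $F$ from $\Rep(G)$ to the polystable objects of degree zero in $\mathbf F_\bullet$ such that
\begin{itemize}
\item $\dim\Hom(\mathbf 1,F(\fg))=\dim\fz$;
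\item for all $V$ and $x$, the type of $F(V)$ at $x$ is isomorphic to $\mathsf t_x$ acting on $V$.
\end{itemize}
By Theorem \ref{thm Simpson}, the three target categories are tensor equivalent to $\mathbf H$, and the equivalences preserve both conditions.
\end{proof}

\section{The Correspondence: Moduli Spaces}\label{sect mod}

The weights are now rational. A family over an analytic space $S$ is required to have, locally on $S$, holomorphic adapted frames in which the Levi factors take the prescribed values. As in \cite{HKSZ}, the spaces $\mathcal M_\B$ and $\mathcal M_\dR$ are the analytic spaces corepresenting the functors of such families, and $\mathcal M_\Dol$ is the moduli space provided by \cite{KSZ}. We use only general features of its construction by geometric invariant theory: stability is open, and $\mathcal M_\Dol$ is the geometric quotient of a scheme carrying a family. Its points are thus the isomorphism classes, and it has the quotient topology.

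Let $g_X$ be the genus of $X$, and put
\[
d=(2g_X-2)\dim G+2\dim\fz+\sum_{x\in\bD}\bigl(\dim G-\dim Z_G(\mathsf t_x)\bigr).
\]
Fix a maximal compact subgroup $G_c$ containing that of $T$, and a $G_c$-invariant inner product on each representation.

\begin{lem}\label{lem limit}
Let $g_n\in G$ and $c_n>0$, and suppose that $g_n/c_n\to f$ in $\End(V)$. Then the stabilizer of $\ker f$ in $G$ is parabolic, possibly equal to $G$. If $g_n\in\exp(i\fg_c)$, the same holds for the top eigenspace of $f$.
\end{lem}

\begin{proof}
Write $g_n=k_ne^{\xi_n}k_n'$ with $k_n,k_n'\in G_c$ and $\xi_n$ a dominant weight. In the second case take $k_n'=k_n^{-1}$. Along a subsequence $k_n$ and $k_n'$ converge, and $e^{\xi_n}/c_n$ converges to an operator acting on $V^\lambda$ by a scalar $a_\lambda\ge0$. Adding a positive root to $\lambda$ does not decrease $a_\lambda$. So the kernel of this operator is stable under the negative Borel subgroup, and its top eigenspace under the positive one.
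\end{proof}

\subsection{Betti Moduli Space}

\begin{prop}\label{prop Betti}
The space $\mathcal M_\B$ exists, is Hausdorff, and is locally the quotient of a $d$-dimensional complex manifold by a finite group.
\end{prop}

\begin{proof}
Let $C_x\subseteq P_{\gamma_x}$ be the set of elements with Levi factor conjugate to $M_{\gamma_x}$. The manifold $G\times^{P_{\gamma_x}}C_x$ parametrizes pairs $(P_x,m_x)$ of a parabolic and a monodromy. By \eqref{eq type}, its dimension is $\dim G-\dim Z_G(\mathsf t_x)$. Let $\mathcal R$ be the stable locus of degree zero in the fiber over $1$ of
\[
G^{2g_X}\times\prod_x\bigl(G\times^{P_{\gamma_x}}C_x\bigr)\longrightarrow G,\qquad(a_j,b_j,P_x,m_x)\longmapsto\prod_j[a_j,b_j]\prod_xm_x.
\]
It is open in the fiber. Indeed, it suffices to test maximal parabolics, flag varieties are compact, and the degree of a line is upper semicontinuous.

If $\mathcal R\neq\emptyset$, the map takes values in $[G,G]$. Suppose that $\xi\in\fg$ is orthogonal, for a nondegenerate invariant form, to the image of its differential at a point of $\mathcal R$. Varying the $a_j,b_j$ and conjugating the pairs $(P_x,m_x)$, one factor after another, shows that $\xi$ is fixed by the monodromy. Multiplying $m_x$ by the unipotent radical of $P_x$ shows that $\xi\in\mathfrak p_x$. So $\xi\in\Hom(\mathbf 1,F(\fg))=\fz$. The map is therefore a submersion to $[G,G]$ along $\mathcal R$, and $\mathcal R$ is a manifold of dimension $d+\dim G/Z$.

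The group $G/Z$ acts properly on $\mathcal R$. To see this, let $p_n\to p$ and $g_np_n\to p'$ in $\mathcal R$. Take $V=V(\chi_B)$ for a Borel subgroup $B$, so that $G/Z\subseteq{\rm SL}(V)$. A subsequence of $g_n/\|g_n\|$ converges to a nonzero morphism $f:F_p(V)\to F_{p'}(V)$. Its kernel is $\Gamma$-invariant and has parabolic stabilizer. By Proposition \ref{prop stab} the kernel is $G$-invariant, hence zero. So $\|g_n\|$ is bounded along the subsequence.

The quotient $\mathcal R/G$ thus has the stated form. It corepresents the moduli functor, because a family is locally a holomorphic map to $\mathcal R$, unique up to conjugation.
\end{proof}

\subsection{De Rham Moduli Space}

\begin{prop}\label{prop RH}
The equivalence $\mathcal C_\dR\cong\mathcal C_\B$ extends to families over any analytic space $S$, compatibly with base change.
\end{prop}

\begin{proof}
On $\XD\times S$, relative connections and families of local systems are equivalent \cite[I.2.23]{De}. It remains to match the structures at a puncture, and we may work locally on $S$.

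Put $\sigma=\alpha+s_\alpha-\bar s_\alpha$ and $N=N_\alpha$. Call a root $r$ \emph{resonant} if $r(\sigma)\in\Z$. In that case $r(\beta-\sigma)=r(\gamma)$. Let $\fn$ be the sum of the resonant root spaces with $r(\gamma)>0$. For a holomorphic map $b:S\to N+\fn$, set
\[
\nabla^b=d+\bigl(\sigma+\Ad(z^{-\sigma})b\bigr)\frac{dz}z,\qquad\Psi_b=z^{-\sigma}z^{-b},\qquad M^b=e^{-2\pi i\sigma}e^{-2\pi ib}.
\]
The connection $\nabla^b$ is logahoric of weight $\beta$, with Levi factor $\nabla_\beta$. It has the flat frame $\Psi_b$, whose monodromy $M^b\in P_\gamma$ has Levi factor $M_\gamma$. We declare $\Psi_b$ adapted. The following three claims show that this rule is an equivalence.

\emph{Every family of connections is locally some $\nabla^b$.} Extending the coefficients to an ambient polydisc, we may assume that $S$ is smooth. Give $z^j\fg_r$ the degree $j+r(\beta)$, where $\fg_0=\ft$. The part of $A$ of degree zero is $\sigma+\tilde N$, with $\tilde N=\Ad(z^{-\sigma})N$. A change of frame by $e^\xi$, with $\xi$ of degree $a>0$, keeps the terms of lower degree and adds $(z\partial_z+\ad\sigma+\ad\tilde N)\xi$ in degree $a$. The operator $z\partial_z+\ad\sigma$ is semisimple and commutes with the nilpotent operator $\ad\tilde N$. Its kernel in positive degrees is $\Ad(z^{-\sigma})\fn$. So finitely many changes give $\nabla=\nabla^b+O(z^m)dz$, with $m$ as large as we like.

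In the frame $\Psi_b$ the connection is then $d+O(|z|^{m-c})dz$ on sectors, with $c$ independent of $m$. Hence there is a unique flat frame $\Psi_bQ$ with $Q\to1$ as $z\to0$. It is holomorphic in the parameters, and $Q=1+O(|z|^{m-c})$. By uniqueness $\Psi_bQ\Psi_b^{-1}$ is single-valued. For large $m$ it lies in $G_\beta(K)$, and it is the required change of frame.

\emph{Every family of monodromies is locally conjugate in $P_\gamma$ to some $M^b$.} Write it as $M_\gamma e^\eta$, with $\eta$ in the nilradical of $\mathfrak p_\gamma$, which is graded by $\ad\gamma$. Conjugation by $e^\xi$, with $\xi$ of degree $a$, keeps the lower terms of $\eta$ and adds $(\Ad M_\gamma^{-1}-1)\xi$ in degree $a$. This operator is invertible on the sum of the nonresonant root spaces. So we can reach $\eta\in\fn$. Since $N$ normalizes $\fn$, we then have $M_\gamma e^\eta=M^b$ for some $b\in N+\fn$.

\emph{Isomorphisms correspond.} An isomorphism $\nabla^b\to\nabla^{b'}$ over the punctured disc is $g=\Psi_{b'}C\Psi_b^{-1}$, where $C:S\to G$ satisfies $CM^bC^{-1}=M^{b'}$. In a faithful representation, $e^{-2\pi i\sigma}$, $s_\alpha-\bar s_\alpha$ and $b$ are polynomials in $M^b$ whose coefficients do not depend on $b$. So $C$ commutes with the first two, and $\Ad(C)b=b'$. Hence $g=z^{-\sigma}Cz^\sigma$ and $z^\beta gz^{-\beta}=z^\gamma Cz^{-\gamma}$. Thus $g$ takes values in $G_\beta(K)$ exactly when $C$ takes values in $P_\gamma$.

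Finally, let $S$ be a point and let one of the two objects be stable of degree zero. For an object of $\mathcal C_\dR$, the harmonic norm of a vector $w$ agrees with $|z^\beta w|$ up to factors $|z|^{\pm\varepsilon}$, by Theorem \ref{thm Simpson} for $V$ and $V^*$. Since $z^\beta\Psi_b=z^{-2s_\alpha}z^{-b}$, the flat section $\Psi_bv$ has order at least $a$ exactly when $v\in\bigoplus_{\lambda(\gamma)\ge a}V^\lambda$. This holds on any ray, and uniformly on sectors. So our equivalence restricts to that of Theorem \ref{thm cat}, and in particular it matches the stable objects of degree zero.
\end{proof}

\subsection{Dolbeault Moduli Space}

\begin{lem}\label{lem dim}
The space $\mathcal M_\Dol$ has dimension at least $d$ at every point.
\end{lem}

\begin{proof}
The stack of $\mathcal G_{\boldsymbol\alpha}$-torsors is smooth of dimension $q=-\chi(X,F(\fg)_0)$ \cite[Proposition 1]{He}. The filtered bundle $F(\fg)$ is self-dual, so it has degree zero and its jumps in $(0,1)$ are symmetric under $a\mapsto1-a$. Riemann--Roch gives
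\[
q=(g_X-1)\dim G+\tfrac12\sum_x\bigl(\dim G-\dim Z_G(e^{2\pi i\alpha_x})\bigr).
\]
Choosing the Levi factors within their orbits adds $o=\sum_x(\dim Z_G(e^{2\pi i\alpha_x})-\dim Z_G(\mathsf t_x))$ parameters. The central part of the Higgs field adds $g_X\dim\fz$.

The part in $\fg'=[\fg,\fg]$ is a section of a torsor under $F(\fg')_{>0}\otimes K_X(\bD)$. This sheaf is Serre dual to $F(\fg')_0$, so its Euler characteristic is $q'=q-(g_X-1)\dim\fz$. If we allow poles along an auxiliary divisor of large degree $m$, the sections form an affine bundle of rank $q'+m\dim\fg'$. The absence of these poles is expressed by $m\dim\fg'$ equations.

So the stack of Higgs torsors has dimension at least $q+o+g_X\dim\fz+q'=d-\dim\fz$ at each point. The automorphism groups of stable objects have dimension $\dim\fz$, and the lemma follows.
\end{proof}

To compare nearby objects, we first put all the harmonic metrics of one object together.

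\begin{lem}\label{lem metric}
For a tensor functor $F:\Rep(G)\to\mathbf H$, there is a reduction $h$ of the underlying $G$-bundle to $G_c$ which induces on every $F(V)$ the given operators $D',D''$ and the given orders of growth.
\end{lem}

\begin{proof}
The unitary connections and the forms $\varphi-\varphi^*$ are natural and compatible with tensor products. So they come from a $G$-connection and a form with values in the adjoint bundle. Take a faithful $V$ and one frame at one point, which turns the metric of $F(V)$ into an inner product on $V$. By parallel transport, the frames giving this inner product form a reduction to $G\cap{\rm U}(V)$. The connection preserves it, and $\varphi-\varphi^*$ takes values in its Lie algebra. Enlarge this compact group to a conjugate of $G_c$. The resulting metric on each $F(V)$ has the same operators as the old one. Both metrics are parallel, so they are mutually bounded.
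\end{proof}

\begin{prop}\label{prop cont}
The bijection $\mathcal M_\Dol\to\mathcal M_\B$ is continuous.
\end{prop}

\begin{proof}
Let $t_n\to t$ in the base of a family. It suffices to show that the corresponding points of $\mathcal M_\B$ converge to that of $t$ along a subsequence, and we pass to subsequences freely. Identify the members of the family with one smooth $G$-bundle, using near $\bD$ adapted frames with constant Levi factors. Then $D''_n\to D''$ smoothly on compact subsets of $\XD$. Let $h_n$ and $h$ be the reductions given by Lemma \ref{lem metric}. Write $h_n=hk_n$, where $k_n$ takes values in $\exp(i\fg_c)$ in the frames of $h$.

\emph{Step 1: an integral estimate.} Fix an irreducible $V$ of dimension $m$, and a smooth conformal metric on $X$. Let $D'_n$ be the operator defined by $D''_n$ and the fixed metric $h$, and let $\Omega_n$ be the curvature of $D'_n+D''_n$. Away from the punctures $\Omega_n\to0$ uniformly. Near a puncture $\Omega_n=[\varphi_n,\varphi_n^*]-[\varphi,\varphi^*]$, where $\varphi_n=A_n\frac{dz}z$ and $\varphi=A\frac{dz}z$. As the Levi factors agree, $A_n-A$ lies in the lattice $F(\fg)_{>0}$, and its coefficients in a basis of this lattice tend to zero uniformly. So for some $\varepsilon>0$ and $\delta_n\to0$,
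\[
|A_n-A|_h\le\delta_n|z|^{2\varepsilon},\qquad|A|_h\le C|z|^{-\varepsilon},\qquad|\Omega_n|_h\le C\delta_n|z|^{\varepsilon-2}.
\]
Thus $\Omega_n\to0$ in $L^p(X)$ for some $p>1$.

By the pointwise formulas of \cite[Lemma 3.1]{S88}, the flat connection of $h_n$ is
\begin{equation}\label{eq flat}
D_n=D''_n+D'_n+k_n^{-1}D'_nk_n,
\end{equation}
and on $\XD$ we have
\begin{equation}\label{eq ineq}
\Delta\log\tr k_n\ge-f_n,\qquad\Delta\tr k_n\ge c\,|(D''_nk_n)k_n^{-1/2}|_h^2-f_n\tr k_n.
\end{equation}
Here $c>0$, the function $f_n$ is a fixed multiple of $|\Omega_n|_h$, and $\Delta\ge0$ on subharmonic functions.

Let $\bar f_n$ be the mean of $f_n$, and let $w_n$ be the solution of $\Delta w_n=f_n-\bar f_n$ on $X$ with mean zero. Then $w_n\to0$ uniformly. The metrics $h_n$ and $h$ induce the same filtrations for $V$ and $V^*$, so $\tr k_n=O(|z|^{-\eta})$ for each $n$ and each $\eta>0$. By the removable singularity theorem for subharmonic functions, $\tr k_n$ is bounded and $\Delta(\log\tr k_n+w_n)\ge-\bar f_n$ on all of $X$. Green's formula shows that the supremum and the mean of $\log\tr k_n$ differ by $o(1)$.

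Put $c_n=\frac1m\sup\tr k_n$ and $\kappa_n=k_n/c_n$. Then $\tr\kappa_n\le m$ and $\tr\kappa_n\to m$ in $L^1$. The second inequality in \eqref{eq ineq} extends across $\bD$ in the same way. Integrating it over $X$ gives $\|D''_n\kappa_n\|_{L^2}\to0$. Since $\kappa_n$ is self-adjoint, also $\|D'_n\kappa_n\|_{L^2}\to0$.

\emph{Step 2: the metrics converge.} By Rellich's lemma, $\kappa_n$ converges almost everywhere to some $\kappa$ with $D'\kappa=D''\kappa=0$ and $\tr\kappa=m$. This is an endomorphism of the harmonic bundle $F(V)$. At a point $y$ of convergence, its top eigenspace is $\Gamma$-invariant and has parabolic stabilizer, by Lemma \ref{lem limit}. By Proposition \ref{prop stab} it is all of $V$. So $\kappa=1$.

Apply this, with a common point $y$, to the irreducible summands $V$ of $V_0\oplus V_0^*$, where $V_0$ is faithful. Multiply $k_n$ by a constant central element so that $k_n(y)\in[G,G]$. This changes neither $D_n$ nor $\kappa_n$. Now $\det k_n(y)=1$ on each $V$, so $c_n\to1$. Hence $\sup\tr_{V_0}(k_n+k_n^{-1}-2)\to0$, that is, $k_n\to1$ uniformly. By \eqref{eq flat}, $D_n\to D$ in $L^2_{\rm loc}(\XD)$.

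\emph{Step 3: the monodromies converge.} We may assume that $\sum_n|D_n-D|^2$ is locally integrable. By Fubini's theorem, it is locally integrable along almost every member of any family of parallel curves. Along such curves the parallel transports converge locally uniformly, by Gronwall's lemma. Choose finitely many such curves whose union is connected, carries $\pi_1(\XD)$, and contains a small circle around each puncture and a ray from that circle to the puncture. With a base point on this union, the monodromy representations converge.

\emph{Step 4: the filtrations converge.} Fix a puncture, and put $\chi=\chi_{P_\gamma}$ and $a=\chi(\gamma)$. In $F(V(\chi))$, the flat sections of order at least $a$ form a line, whose stabilizer is the parabolic at this puncture. The local monodromy acts on it by $\chi(M_\gamma)$. Let $v_n$ span this line for $D_n$, with unit length where the ray meets the circle. We may assume that $v_n$ converges along the circle and the ray to a $D$-flat section $v\ne0$.

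The function
\[
\psi_n=\log|v_n|_{h_n}-a\log|z|-\frac{\arg z}{2\pi}\log|\chi(M_\gamma)|
\]
is single-valued on the punctured disc. It is subharmonic, because in a flat frame $h_n$ is a harmonic map to the space of inner products \cite[\S 1]{S92}, on which the logarithm of the length of a vector is geodesically convex. Moreover $\psi_n\le\eta\log|z|^{-1}+O(1)$ for each $\eta>0$. So $\psi_n$ is at most its maximum on the circle, which is bounded independently of $n$. Passing to the limit gives $|v|_h\le C|z|^a$ along the ray. Hence $v$ spans the corresponding line for $D$, and the points of $\mathcal R$ converge.
\end{proof}

\subsection{Identification of the Moduli Spaces}

\begin{proof}[Proof of Theorem \ref{thm mod}]
By Proposition \ref{prop RH}, the de Rham and Betti moduli functors are isomorphic. Hence so are the analytic spaces corepresenting them.

It remains to show that the continuous bijection $f:\mathcal M_\Dol\to\mathcal M_\B$ is open. We use the standard proof of invariance of domain. Let $B$ be a compact neighborhood of a point $p$, and let $U$ be a connected open neighborhood of $f(p)$ that misses $f(\partial B)$. Then $W=B\cap f^{-1}(U)$ is open in $\mathcal M_\Dol$, and $f$ maps it homeomorphically onto a closed subset of $U$. Its complex dimension $e$ is at least $d$, by Lemma \ref{lem dim}. With rational coefficients, we therefore have an exact sequence
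\[
H^{2e}_c(U\setminus f(W))\longrightarrow H^{2e}_c(U)\longrightarrow H^{2e}_c(W)\longrightarrow0,
\]
and $H^{2e}_c(W)\ne0$. So $e=d$ and the first map is not surjective. By Proposition \ref{prop Betti}, $U$ is irreducible of dimension $d$, so $H_c^{2d}(U')\to H_c^{2d}(U)$ is surjective for every nonempty open $U'\subseteq U$. Hence $U=f(W)\subseteq f(B)$, and $f$ is open.
\end{proof}

\end{document}
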